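\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}

\title{Unitals of $\PG(2,q^2)$ that are unions of conics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every odd $q$, Baker--Ebert and Hirschfeld--Sz\H{o}nyi found a unital of
$\PG(2,q^2)$ made up of $q$ conics of a hyperosculating pencil. Durante and
Siciliano proved that no other unital is a union of conics. We give a short
proof of their theorem. It uses only textbook properties of conics, and it
needs no separate treatment of small $q$.
\end{abstract}

\section{Introduction}

Several point sets with two intersection numbers in a finite Desarguesian
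plane can be assembled from conics. In even characteristic, the maximal arcs
of Denniston \cite{d} and of Mathon \cite{ma} arise by adding to a family of
conics their common nucleus. In odd characteristic, there are examples among
unitals.

Recall that $q^3+1$ points of $\PG(2,q^2)$ form a {\em unital} if every line
contains either one of them (a {\em tangent}) or $q+1$ of them (a {\em
secant}). A point of a unital is joined to the other $q^3$ points by $q^2$
secants, so it lies on a single tangent. Throughout, a {\em conic} is
irreducible. The members of a pencil may of course be singular.

Let $q$ be odd, and for $a\in\GF(q^2)$ put
\[
\cC_a:\ 2yz-x^2+az^2=0.
\]
Baker and Ebert \cite{be} and Hirschfeld and Sz\H{o}nyi \cite{hs} showed that
\[
\bigcup_{a\in t\GF(q)}\cC_a,\qquad t\ \mbox{a non-square of }\GF(q^2),
\]
is a unital. It belongs to the family of Buekenhout \cite{b} and Metz
\cite{me}. A unital that takes this form in suitable coordinates is said to be
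of {\em BEHS-type}. In \cite{ds} Durante and Siciliano considered the
converse:

{\em Must a unital that is a union of conics be of BEHS-type?}

They proved that it must.

\begin{theorem}\label{main}{\rm\cite{ds}}
If a unital $\cU$ of $\PG(2,q^2)$ is a union of conics, then $q$ is odd and
$\cU$ is of BEHS-type.
\end{theorem}

The proof in \cite{ds} starts from the description, by Abatangelo, Fisher,
Korchm\'aros and Larato \cite{afkl}, of the conics having no point external to
a given conic in a plane of order at least $17$. Three types of pencil occur,
and for each type two cones over the Veronese surface of $\PG(5,q^2)$ are
intersected in coordinates. The case $q=3$ is taken from the classification of
two-intersection sets in planes of order $9$ by Penttila and Royle \cite{pr}.
The last step is a theorem of Blokhuis \cite{bl} on subsets of $\GF(q^2)$ with
square differences. Closely related is the work of Dover and Mellinger
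\cite{dm} on the wider problem of classifying the unions of conics that are
semiovals.

The proof below assumes none of these results. From \cite{ds} we keep the
opening remarks on tangents, the idea of working with the rank $1$ member of a
pencil, and the final passage to a subset of $\GF(q^2)$. The simplification
lies in between. The pigeonhole principle produces the rank $1$ member (Lemma
\ref{two}), and one identity between quadratic forms puts all the conics in
the same pencil (Lemmas \ref{three} and \ref{pencil}). The type of this pencil
is then read off from the intersection of $\cU$ with a single line. We also
include a proof of Blokhuis' theorem (Lemma \ref{blok}).

\section{Proof of Theorem \ref{main}}

Let $\cU$ be a unital of $\PG(2,q^2)$ that is a union of conics. If $P$ is a
point of a conic $\cC\subset\cU$, the unique tangent to $\cU$ at $P$ meets
$\cC$ only in $P$, so it is the tangent to $\cC$ at $P$. Thus
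\begin{equation}\label{tan}
\mbox{\em every tangent to a conic in $\cU$ is a tangent to $\cU$.}
\end{equation}
If $q$ were even, all $q^2+1$ lines through the nucleus of $\cC$ would be
tangent to $\cU$, giving $|\cU|\le q^2+1$. Hence $q$ is odd.

Squares are always taken in $\GF(q^2)$, and $0$ counts as a square. All
elements of $\GF(q)$ are squares; in particular, $-1$ is. For a ternary
quadratic form $f$, let $\det f$ be the determinant of its symmetric matrix.
Call $f$ {\em normalized} if $\det f$ is a non-square. This does not depend on
the coordinates, since a change of coordinates multiplies all determinants by
the same non-zero square. As $\det(cf)=c^3\det f$, every conic is defined by a
normalized form, and this form stays normalized when multiplied by a non-zero
square.

The first lemma is the classical criterion for external points; see
\cite{h}.

\begin{lemma}\label{one}
A normalized form $f$ of a conic $\cC\subset\cU$ takes only square values on
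$\cU$.
\end{lemma}

\begin{proof}
Otherwise $f(P)\det f$ is a non-zero square for some $P\in\cU$. This condition
is unaffected by changing coordinates or by multiplying $f$ by any non-zero
scalar, so we may examine it for $f=2yz-x^2$, where $\det f=1$. The tangents
to $\cC$ are then the lines $2r^2y-2rsx+s^2z=0$ with $(r,s)\ne(0,0)$. At $P$
the left-hand side is a form in $r,s$ whose discriminant $-4f(P)$ is a square.
So the point $P\in\cU\setminus\cC$ lies on a tangent to $\cC$, against
(\ref{tan}).
\end{proof}

Next we compare two conics. For $q>3$, the existence of a rank $1$ member in
their pencil is contained in \cite{afkl}.

\begin{lemma}\label{two}
Let $f$ and $g$ be normalized forms of distinct conics $\cC$ and $\cD$ in
$\cU$. Then $f-\lambda g=L^2$ for a non-zero square $\lambda$ and a non-zero
linear form $L$. In particular, $f-L^2$ is a normalized form of $\cD$.
\end{lemma}

\begin{proof}
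Put $n=q^2$. We first find a form $h=f-\mu g$ with a singular point $O$. If
$\cC$ and $\cD$ meet, let $O$ be a common point. By (\ref{tan}) they have the
same tangent there, so the gradients of $f$ and $g$ at $O$ are proportional,
and this gives $\mu$. If $\cC$ and $\cD$ are disjoint, the $n+1$ members of
their pencil are pairwise disjoint. They cannot all have $n+1$ points, because
$(n+1)^2>n^2+n+1$, so one of them is singular.

Choose coordinates with $O=(0,0,1)$, so that $h=h(x,y)$. We claim that the
pencil contains a form of rank $1$, and for this we may assume that $h$ has
rank $2$. The lines through $O$ correspond to the points $(x,y)$ of
$\PG(1,n)$. Call such a line {\em positive} if $h(x,y)$ is a non-zero square
and {\em negative} if $h(x,y)$ is a non-square; at most two lines are neither.
The conic $z^2=h(x,y)$ has $n+1$ points: two on each positive line, none on a
negative line, and one on each remaining line through $O$. Hence there are as
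many positive as negative lines, say $m$ of each, and
$(n-1)/2\le m\le(n+1)/2$. Since $h=f$ on $\cD$, Lemma \ref{one} shows that no
negative line contains a point of $\cD\setminus\{O\}$.

{\bf Case 1.} {\em $\cC$ and $\cD$ meet.}

Then $O\in\cD$, and the $m\ge4$ negative lines are all tangent to $\cD$ at
$O$, which is absurd.

{\bf Case 2.} {\em $\cC$ and $\cD$ are disjoint.}

Then $h$ has no zero on $\cD$. So $O\notin\cD$, and the $n+1$ points of $\cD$
lie on the $m$ positive lines. It follows that $m=(n+1)/2$, that each positive
line meets $\cD$ twice, and that all other lines through $O$ are negative and
miss $\cD$. As $g(O)\ne0$, we can complete the square:
\[
g=c\,\bigl(Z^2-k(x,y)\bigr),\qquad Z=z+\alpha x+\beta y,\quad c\ne0.
\]
The binary form $k$ is then a non-zero square on the positive lines and a
non-square on the negative ones. Thus $k/h$ maps the $n+1$ points of
$\PG(1,n)$ into the $(n-1)/2$ non-zero squares, and it takes some value $s$ at
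least three times. A binary quadratic form with three zeros in $\PG(1,n)$
vanishes identically, so $k=sh$. Hence $g+csh=cZ^2$ lies in the pencil, and
the claim is proved.

Since $f$ and $g$ have rank $3$, we now have $f-\lambda g=\gamma L^2$ with
$\lambda$, $\gamma$, $L$ non-zero. Evaluate this at a point of
$\cD\setminus\cC$: by Lemma \ref{one}, $\gamma$ is a square, and we absorb it
into $L$. Evaluating at a point of $\cC\setminus\cD$ shows in the same way
that $-\lambda$, and so $\lambda$, is a square.
\end{proof}

We turn to three conics. In classical language, the next proof says that their
three chords of contact form a common self-polar triangle.

\begin{lemma}\label{three}
Let $\cC$, $\cD$, $\cE$ be conics in $\cU$, not in one pencil, with normalized
forms $f$, $g=f-L^2$ and $h=f-M^2$. Then
\[
\frac{\det g}{\det f}\cdot\frac{\det h}{\det f}=1,\qquad
\frac{\det g}{\det f}\ne\pm1,\qquad\mbox{and}\qquad \cC\cup\cD\cup\cE\ne\cU.
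\]
\end{lemma}

\begin{proof}
By Lemma \ref{two}, $g-\lambda h=N^2$ for a non-zero square $\lambda$ and a
linear form $N$. That is,
\[
(1-\lambda)f=L^2-\lambda M^2+N^2.
\]
The forms $L$ and $M$ are independent, as the three conics are not in one
pencil. So $L^2-M^2$ has rank $2$, which rules out $\lambda=1$. The left-hand
side therefore has rank $3$. Hence $L$, $M$, $N$ are independent, and we take
them as the coordinates $x$, $y$, $z$. Then
\[
f=\frac{x^2-\lambda y^2+z^2}{1-\lambda},\qquad
g=\frac{\lambda x^2-\lambda y^2+z^2}{1-\lambda},\qquad
h=\frac{x^2-y^2+z^2}{1-\lambda},
\]
so $\det g/\det f=\lambda$ and $\det h/\det f=1/\lambda$. If $\lambda=-1$,
then $\det f=1/8$ lies in $\GF(q)$ and is a square, although $f$ is
normalized. Finally, $\cC$ shares the two points $(0,1,\pm\sqrt\lambda)$ with
$\cD$ and the two points $(1,0,\pm\sqrt{-1})$ with $\cE$. Since $q\ge3$,
\[
|\cC\cup\cD\cup\cE|\le3(q^2+1)-4<q^3+1.\qedhere
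\]
\end{proof}

\begin{lemma}\label{pencil}
All conics in $\cU$ belong to one pencil.
\end{lemma}

\begin{proof}
Otherwise $\cU$ contains three conics $\cC$, $\cD$, $\cE$ not in one pencil.
By Lemmas \ref{two} and \ref{three}, it contains a fourth conic $\cF$. Two
distinct pencils share at most one member, so $\cF$ lies in at most one of the
pencils $\cC\cD$, $\cC\cE$, $\cD\cE$. Name the three conics so that $\cF$ is
in neither $\cC\cD$ nor $\cC\cE$.

Fix a normalized form $f$ of $\cC$. By Lemma \ref{two}, the conics $\cD$,
$\cE$, $\cF$ have normalized forms $f-L_i^2$, $i=1,2,3$. Put
$\delta_i=\det(f-L_i^2)/\det f$. Lemma \ref{three} applies to $\cC$ and any
two of these conics, and gives
\[
\delta_1\delta_2=\delta_1\delta_3=\delta_2\delta_3=1,\qquad\delta_1\ne\pm1.
\]
But the three equations imply $\delta_1^2=1$.
\end{proof}

Fix a conic $\cC:f=0$ in $\cU$. It is not the only one, as $q^2+1<q^3+1$. By
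Lemmas \ref{two} and \ref{pencil}, there is a line $\ell:L=0$ such that every
conic in $\cU$ has an equation $f+aL^2=0$. All these conics meet $\ell$ in the
same points, so
\[
\cU\cap\ell=\cC\cap\ell.
\]
The set on the left has $1$ or $q+1$ points, and the set on the right has at
most $2$. Hence $\ell$ is tangent to $\cC$.

We may therefore choose coordinates in which $\cC$ is $2yz-x^2=0$ and $\ell$
is $z=0$. Then
\[
\cU=\bigcup_{a\in X}\cC_a,\qquad 0\in X\subseteq\GF(q^2).
\]
The conics $\cC_a$ pass through $(0,1,0)$ and are otherwise disjoint, so
$|X|=q$. For distinct $a,b\in X$, the tangent $2y+az=0$ to $\cC_a$ at
$(0,-a/2,1)$ misses $\cC_b$, by (\ref{tan}). So $x^2=b-a$ has no solution,
that is, $b-a$ is a non-square.

Such sets $X$ were determined by Blokhuis. The plan of the following proof,
with symmetric functions and inversion, is his; the first half is carried out
with the standard R\'edei polynomial. Other proofs are in \cite{bf,y}.

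\begin{lemma}\label{blok}{\rm\cite{bl}}
Let $q$ be odd, and let $X$ be a set of $q$ elements of $\GF(q^2)$ containing
$0$, any two of which differ by a non-square. Then $X=t\GF(q)$ for a
non-square $t$.
\end{lemma}

\begin{proof}
Write $\sigma_k$ for the $k$-th elementary symmetric function. Let $u$ be any
of the $(q+1)/2$ elements of $\GF(q^2)$ with $u^{(q+1)/2}=1$, and consider the
additive map $x\mapsto ux-x^q$. A non-zero element $d$ of its kernel satisfies
$d^{(q^2-1)/2}=u^{(q+1)/2}=1$, so it is a square. The map is therefore
injective on $X$. Since $u^q=1/u$, each of its values $w$ satisfies
$w^q=-w/u$. So the image of $X$ consists of all $q$ roots of $T^q+T/u$, and
\[
\sigma_k(ux-x^q:x\in X)=0\qquad(1\le k\le q-2).
\]
The left-hand side is a polynomial in $u$ of degree at most $k$, in which
$u^k$ has coefficient $\sigma_k(X)$. It vanishes at $(q+1)/2$ values of $u$.
As $(q-1)/2\le q-2$, we obtain
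\begin{equation}\label{half}
\sigma_k(X)=0\qquad\bigl(1\le k\le(q-1)/2\bigr).
\end{equation}

The non-zero elements of $X$ are non-squares, and $1/x-1/y=(y-x)/(xy)$. Hence
$X'=\{0\}\cup\{1/x:x\in X,\ x\ne0\}$ also satisfies the hypotheses, and
(\ref{half}) holds for $X'$. Therefore
\[
\sigma_{q-1-k}(X)=\sigma_{q-1}(X)\,\sigma_k(X')=0\qquad
\bigl(1\le k\le(q-1)/2\bigr).
\]
Together with (\ref{half}) and $0\in X$, this gives
$\prod_{x\in X}(T-x)=T^q+\sigma_{q-1}(X)\,T$. So all non-zero elements of $X$
have the same $(q-1)$-th power. If $t$ is one of them, then $t$ is a
non-square and $X\subseteq t\GF(q)$, with equality because $|X|=q$.
\end{proof}

Thus $\cU=\bigcup_{a\in t\GF(q)}\cC_a$ with $t$ a non-square, and Theorem
\ref{main} is proved.

\end{document}
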